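\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcounter{step}
\newcommand{\step}[1]{\par\medskip\noindent\refstepcounter{step}%
  \textbf{Step \thestep.} \emph{#1.}\ }
\newcommand{\eps}{\varepsilon}
\newcommand{\inter}{\operatorname{int}}

\title{Multiple canard cycles on the two-torus:\\
a short proof of the duck factory theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schurov and Solodovnikov proved that slow-fast systems on the two-torus with a
convex slow curve can have any prescribed odd number of canard limit cycles, on
an open set of systems and for a sequence of intervals of the small parameter.
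We give a short self-contained proof. It needs no normal forms, no invariant
manifold theory and no local analysis of the jump points. The only analytic
ingredient is an estimate of the distance between two trajectories, obtained
from the equation in variations. The same method shows that these systems have
exactly one further limit cycle.
\end{abstract}

\section{Introduction}
Consider a smooth slow-fast system
\begin{equation}\label{eq:system}
  \dot x=f(x,y,\eps),\qquad \dot y=\eps g(x,y,\eps),\qquad
  (x,y)\in\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2,
\end{equation}
where $g>0$ and $\eps>0$ is small. Its \emph{slow curve}
$M=\{f(x,y,0)=0\}$ has a stable part, where $f_x<0$, and an unstable part,
where $f_x>0$. Informally, a \emph{canard} is a trajectory that follows each of
them over a distance that does not shrink with $\eps$.

In the plane, canard cycles normally require a second parameter. Guckenheimer
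and Ilyashenko~\cite{GI} discovered that on the torus $\eps$ alone can do the
tuning, because it controls how far a trajectory rotates after leaving the slow
curve. Schurov extended their example to an open set of systems~\cite{IS1}. He
then showed that, for a generic system with a connected contractible slow curve,
the cycles that close up after one pass along the $y$-circle are no more numerous
than the folds of $M$~\cite{IS2}. Schurov and Solodovnikov~\cite{SS} proved that
no such bound exists for two passes: two folds are enough to produce any odd
number of canard cycles. Their result is Theorem~\ref{thm:main} below.

The proof in~\cite{SS}, the only earlier one known to us, compares a return map
with the square of an explicit map $\beta$. It relies on the Shape and
Monotonicity Lemmas of~\cite{GI,IS1}, on an estimate of the passage through a
fold obtained in~\cite{IS1} with the Denjoy--Schwartz distortion lemma, on
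Fenichel theory, and on smooth linearization near $M$. The map $\beta$ is then
realized by matching jets at the folds and applying Whitney's theorem.

We keep the map $\beta$, the cross-sections and the ``grand canard''
of~\cite{SS}, and use none of the tools just listed. Three observations make
this possible.
\begin{enumerate}
\item It is enough to know, on a logarithmic scale, how far a trajectory is from
the grand canard halfway between two passes. Each half of the return map is then
given by a formula $B_\eps^{-1}\circ A_\eps$, and the release from the unstable
part needs no separate study.
\item One identity (Lemma~\ref{lem:identity}) controls both the fast rotation and
the derivative of $A_\eps$. At the fold, the boundedness of $f_x$ suffices.
\item The required $\beta$ can be written down, and is realized by multiplying
$f$ by a positive function that equals $1$ near the folds.
\end{enumerate}
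We do not recover the convergence rate $O(\eps^\nu)$ of~\cite{SS}, which the
theorem does not need.

Several of the ideas are known. The logarithmic scale is the magnifying glass of
Beno\^{\i}t, and $\beta$ is an entry--exit function; see~\cite{BCDD}, and
\cite{DS,Hsu} for smoothness results in the plane. Matching forward and backward
transition maps of exponential form is standard for planar canard cycles; see
e.g.~\cite{DR}. The bounded distortion of the rotation phase goes back
to~\cite{GI}, and the crude bound at the fold is used in the proof of the Shape
Lemma in~\cite{IS1}. Everything we need is proved below.

\section{Main results}\label{sec:main}
Dividing by $g$, we may assume $g\equiv1$. Trajectories are then the graphs of
solutions of
\begin{equation}\label{eq:ode}
  \eps x'=f(x,y,\eps),\qquad x'=dx/dy,
\end{equation}
which we lift to the plane. We think of the $x$-axis as vertical. The space of
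systems carries the $C^2$ topology; an open set in it is also open in every
$C^r$ topology with $r\ge2$. The definitions are those of~\cite{SS}.

\begin{definition}\label{def:simple}
The slow curve is \emph{simple} if it is a smooth closed convex curve inside the
square $|x|,|y|<\pi$. Its leftmost and rightmost points $G^+$ and $G^-$ are the
\emph{jump points}. It is \emph{nondegenerate} if $f_x\ne0$ on
$M\setminus\{G^\pm\}$, if $f_{xx}\ne0$ and $f_y\neq0$ at $G^\pm$, and if the
integrals of $|f_x|\,dy$ over the stable and unstable parts are different. All
derivatives here are taken at $\eps=0$.
\end{definition}

As in~\cite{SS}, coordinates preserving the circles $y=\mathrm{const}$ are chosen
so that $G^\pm=(0,\mp1)$. We orient the $x$-axis so that $f(x,y,0)>0$ outside
$M$. The stable and unstable parts are then the graphs of functions $M^-$ and
$M^+$, with
\begin{equation}\label{eq:position}
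  -\pi<M^-(y)<0<M^+(y)<\pi\qquad\text{for }|y|<1 .
\end{equation}

\begin{definition}\label{def:canard}
Fix any $\delta\in(0,1/2]$ and let $I_\delta=[-1+\delta,1-\delta]$. A
\emph{canard} is a trajectory that meets $\Sigma^-=\{0\}\times I_\delta$ or
$\Sigma^+=\{\pi\}\times I_\delta$.
\end{definition}

\begin{theorem}[Schurov--Solodovnikov]\label{thm:main}
Let $l\ge1$ be odd. There is a nonempty open set of systems~\eqref{eq:system},
each of which has the following properties.
\begin{enumerate}
\item Its slow curve is simple and nondegenerate.
\item There are intervals $R_n\subset\{\eps>0\}$, accumulating at zero, such that
the system has exactly $l$ canard limit cycles whenever $\eps\in R_n$.
\end{enumerate}
These cycles are hyperbolic and make two passes along the $y$-circle.
\end{theorem}

\begin{remark}
As in~\cite{SS}, the example can be given any prescribed simple nondegenerate
slow curve. Convexity enters the count of cycles only
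through~\eqref{eq:position}.
\end{remark}

\begin{remark}
The number of non-canard cycles is not bounded from above in~\cite{SS}. We show
that, with a suitable choice of the $R_n$, there is exactly one.
\end{remark}

Section~\ref{sec:proof} derives the theorem from an approximation lemma, which is
proved in Section~\ref{sec:approx}. Section~\ref{sec:extra} treats the non-canard
cycle and is not needed for the theorem.

\section{Proof of the main result}\label{sec:proof}

\subsection{Settings and notation}\label{ssec:notation}
Put $\lambda^\pm(y)=f_x(M^\pm(y),y,0)$, so that $\lambda^-<0<\lambda^+$ on
$(-1,1)$, and
\[
  A(y)=-\int_y^1\lambda^-,\qquad B(y)=\int_{-1}^y\lambda^+ .
\]
Thus $A$ decreases to $A(1)=0$ and $B$ increases from $B(-1)=0$. In this section
we assume that $A(-1)<B(1)$. Then
\[
  \beta=B^{-1}\circ A\colon[-1,1]\to[-1,1)
\]
is a decreasing map, and $\beta(y)>-1$ for $y<1$. Choose a segment
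$K=[k_1,k_2]\subset(-1,1)$ that contains $I_\delta$, taking first
$k_2>\beta(-1)$ and then $k_1<\beta(k_2)$. This gives
\begin{equation}\label{eq:K}
  \beta(K)\subset\inter K .
\end{equation}
Fix $b<1$ with $K\subset(-b,b)$, and extend the cross-sections to
$\Sigma_K^-=\{0\}\times K$ and $\Sigma_K^+=\{\pi\}\times K$.

Over any fixed segment of $(-1,1)$ and for small $\eps$ we have
$f(0,y,\eps)<0<f(\pm\pi,y,\eps)$. Over such a segment, solutions therefore cannot
leave the \emph{lower band} $-\pi\le x\le0$ in forward time, or the \emph{upper
band} $0\le x\le\pi$ in backward time. In particular, during one pass
$-\pi\le y\le\pi$ a trajectory meets $\Sigma_K^-\cup\Sigma_K^+$ at most once, and
it does so transversally.

\subsection{Preliminary results}
The velocity of an autonomous equation solves its equation in variations. The
first lemma measures the error in the non-autonomous case. Note that its
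right-hand side has no factor $1/\eps$.

\begin{lemma}\label{lem:identity}
Let $\eps w'=F(w,y)$ and $\eps v'=F_w(w,y)\,v$, with $v\neq0$. Wherever
$F=F(w(y),y)$ is nonzero,
\[
  \frac{d}{dy}\log\Bigl|\frac vF\Bigr|=-\frac{F_y}{F}.
\]
\end{lemma}
\begin{proof}
We have $(\log|v|)'=F_w/\eps$ and $(\log|F|)'=F_w/\eps+F_y/F$.
\end{proof}

Call a solution $\gamma$ of~\eqref{eq:ode} a \emph{grand canard} if, for some
integer $m$,
\[
  |\gamma(-b)-M^-(-b)|<\eps,\qquad |\gamma(2\pi+b)-2\pi m-M^+(b)|<\eps .
\]
Let $R$ be the set of those $\eps>0$ for which a grand canard exists.

\begin{lemma}\label{lem:grand}
The set $R$ contains a sequence of intervals accumulating at zero.
\end{lemma}
\begin{proof}
The set $R$ is open, by continuous dependence of solutions on $\eps$. Let
$\gamma_\eps$ be the solution with $\gamma_\eps(-b)=M^-(-b)$. For small $\eps$ it
crosses the lines $x\in\pi+2\pi\mathbb Z$ only upwards, so it never drops by more
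than $2\pi$. Over $2\le y\le\pi$ we have $f\ge c>0$, so there it rises by at least
$c/\eps$. Hence the continuous function $\eps\mapsto\gamma_\eps(2\pi+b)$ tends to
$+\infty$ as $\eps\to0$. It therefore takes values in $M^+(b)+2\pi\mathbb Z$ for
arbitrarily small $\eps$.
\end{proof}

\subsection{Approximation of the Poincar\'e map}\label{ssec:map}
The next lemma holds for every segment $K\subset(-b,b)$ and does not use the
assumption $A(-1)<B(1)$.

\begin{lemma}[Approximation Lemma]\label{lem:approx}
Let $\gamma$ be a solution with $|\gamma(-b)-M^-(-b)|<\eps$, and let
$\sigma\in\{0,-\pi\}$. For $s\in K$, let $x(y,s)$ be the solution with
$x(s,s)=\sigma$, and put $w(y,s)=x(y,s)-\gamma(y)$. For small $\eps$ we have
$w>0$ if $\sigma=0$ and $w<0$ if $\sigma=-\pi$. Moreover, uniformly in $\gamma$,
\[
  -\eps\log|w(\pi,\cdot)|\to A\quad\text{in }C^1(K)\quad\text{as }\eps\to0 .
\]
\end{lemma}

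\begin{proposition}\label{prop:count}
Suppose that $A(-1)<B(1)$ and that $\beta\circ\beta$ has exactly $l$ fixed points,
all hyperbolic and lying in $\inter I_\delta$. Then for all small $\eps\in R$
exactly $l$ closed trajectories meet $\Sigma_K^-\cup\Sigma_K^+$. They are
hyperbolic canard cycles making two passes, and there are no other canard cycles.
\end{proposition}
\begin{proof}
Let $\gamma$ be a grand canard, and use the coordinate $u=x-\gamma(\pi)$ on the
circle $\Gamma=\{y=\pi\}$. By Lemma~\ref{lem:approx}, the forward trajectory of
the point $s$ of $\Sigma_K^\pm$ reaches $\Gamma$ at
\[
  u=\mp e^{-A_\eps^\pm(s)/\eps},\qquad\text{where }A_\eps^\pm\to A\text{ in }C^1(K).
\]
The substitution $(x,y)\mapsto(-x,-y)$ reverses time and replaces $f$ by
$f(-x,-y,\eps)$. It exchanges the two parts of $M$ and replaces $A(s)$ by $B(-s)$.
Apply the lemma to the new system, the segment $-K$ and the solution
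$2\pi m-\gamma(2\pi-y)$. It shows that the backward trajectory of the point $t$ of
$\Sigma_K^\pm$ reaches $\Gamma$ at
\[
  u=\pm e^{-B_\eps^\pm(t)/\eps},\qquad\text{where }B_\eps^\pm\to B\text{ in }C^1(K).
\]
Now $B'>0$ on $K$, and $A(K)\subset\inter B(K)$ by~\eqref{eq:K}. So for small
$\eps$ the maps
\[
  Q_\eps^\pm=(B_\eps^\mp)^{-1}\circ A_\eps^\pm\colon K\to\inter K
\]
are defined, and they tend to $\beta$ in $C^1(K)$. Comparing the two formulas for
$u$, we see that the trajectory of the point $s$ of $\Sigma_K^\pm$ crosses
$\Sigma_K^\mp$ during the next pass, at the point $Q_\eps^\pm(s)$.

There is at most one crossing per pass. Hence $Q_\eps=Q_\eps^+\circ Q_\eps^-$ is
the first return map of $\Sigma_K^-$, and every closed trajectory that meets
$\Sigma_K^-\cup\Sigma_K^+$ passes through a periodic point of $Q_\eps$. Since
$Q_\eps$ is increasing, its periodic points are fixed. These closed trajectories
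are thus in bijection with the fixed points of $Q_\eps$, and each makes two passes.
Finally, $Q_\eps\to\beta\circ\beta$ in $C^1(K)$. So for small $\eps$ the map
$Q_\eps$ has exactly $l$ fixed points, all hyperbolic and lying in
$\inter I_\delta$.
\end{proof}

\subsection{Proof modulo the Approximation Lemma}
Let $I=[-\frac12,\frac12]\subset I_\delta$. By Lemma~\ref{lem:grand} and
Proposition~\ref{prop:count}, it is enough to find a nonempty open set of systems
with simple nondegenerate slow curves such that
\begin{enumerate}
\item[(a)] $A(-1)<B(\frac12)$ and $A(\frac12)>B(-\frac12)$;
\item[(b)] $\beta\circ\beta$ has exactly $l$ fixed points in $I$, all hyperbolic.
\end{enumerate}
Indeed, (a) gives $A(-1)<B(1)$. It also says that $\beta<\frac12$ everywhere and
that $\beta>-\frac12$ on $[-1,\frac12]$. Thus $\beta(I)\subset\inter I$, and all
fixed points of $\beta\circ\beta$ lie in $\inter I$.

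\medskip\noindent\emph{The example.}
Start from the following member of the family studied in~\cite{GI}:
\[
  f_0=1+\cos1-\cos x-\cos y .
\]
Its zero set lies in $[-1,1]^2$, where the Hessian of $f_0$ is positive definite.
It is a regular level curve of positive curvature, with jump points $(0,\mp1)$.
Let $\lambda_0^\pm$ be the functions $\lambda^\pm$ for $f_0$. Put
\[
  \varphi(y)=y-\mu\sin(l\pi y),\qquad \mu=\frac{(-1)^{(l-1)/2}}{4l}.
\]
Then $\varphi$ is odd, $\varphi'>0$, and $0<\varphi(\frac12)<\frac12$. Its fixed
points in $I$ are the $l$ numbers $j/l$ with $j\in\mathbb Z$, $|j|<l/2$. At each
of them $\varphi'=1\pm\pi/4$.

Define $\lambda^+=1$ and $\lambda^-=-\varphi'$ on $I$. Extend them to smooth
functions $\lambda^-<0<\lambda^+$ on $(-1,1)$ that coincide with $\lambda_0^\pm$
near both ends. The integrals of $|\lambda^\pm|$ over $(-1,-\frac12)$ and
$(\frac12,1)$ can be given any positive values, and we require
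\[
  \int_{-1}^{-1/2}\lambda^+=\tfrac12,\qquad
  \int_{1/2}^{1}|\lambda^-|=1-\varphi(\tfrac12),\qquad
  \int_{-1}^{-1/2}|\lambda^-|<\tfrac12-\varphi(\tfrac12).
\]
These functions are realized by $f=e^{p(y)+q(y)\sin x}f_0$, where $p$ and $q$
solve the two linear equations
\[
  p(y)+q(y)\sin M^\pm(y)=\log\bigl(\lambda^\pm(y)/\lambda_0^\pm(y)\bigr).
\]
Since $\sin M^-<0<\sin M^+$, the solution is unique and smooth on $(-1,1)$. It
vanishes near the ends, and we extend it by zero to the $y$-circle. The slow curve
is unchanged. (This construction works for any other $f_0$ with a simple
nondegenerate slow curve.)

For this system $B(y)=1+y$ and $A(y)=1-\varphi(y)$ on $I$, and $A(-1)<\frac32$.
So (a) holds. On $I$ we have $\beta=-\varphi$, and hence
$\beta\circ\beta=\varphi\circ\varphi$. As $\varphi$ is increasing,
$\varphi\circ\varphi$ has the same $l$ fixed points as $\varphi$, with multipliers
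$(1\pm\pi/4)^2\ne1$. So (b) holds.

\medskip\noindent\emph{Perturbations.}
After a $C^2$-small perturbation, $M$ is still a regular level curve of positive
curvature. It is therefore simple and satisfies the local conditions of
Definition~\ref{def:simple}. The jump points move slightly, and we return them to
$(0,\mp1)$ by a change of coordinates close to the identity that preserves the
vertical circles. The functions $\lambda^\pm$ stay uniformly bounded and change
little on compact subsets of $(-1,1)$. Hence $A$ and $B$ change little in
$C^0[-1,1]$ and in $C^1(I)$, so (a) and (b) persist. The integral condition of
Definition~\ref{def:simple} follows from (a). This proves
Theorem~\ref{thm:main} modulo Lemma~\ref{lem:approx}. \qed

\section{Proof of the Approximation Lemma}\label{sec:approx}
The difference $w=x-\gamma$ satisfies $\eps w'=F(w,y)$, where
\[
  F(w,y)=f(\gamma(y)+w,y,\eps)-f(\gamma(y),y,\eps).
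\]
Hence
\begin{equation}\label{eq:h}
  \eps(\log|w|)'=h,\qquad
  h:=\frac Fw=\int_0^1f_x(\gamma+\tau w,y,\eps)\,d\tau .
\end{equation}
Let $L=\max|f_x|$, and extend $A$ by zero to $[1,\pi]$. All estimates below are
uniform in $s\in K$ and in $\gamma$.

\subsection{\texorpdfstring{$C^0$}{C0}-approximation}
Fix $\eta\in(0,1-b]$. The constants $c$, $C$ and those in $O(\cdot)$ may depend on
$\eta$.

\step{The stable part, $y\le1-\eta$}\label{step:stable}
On $[-b,1-\eta]$ the function $\lambda^-$ is negative and bounded away from zero.
For $x=M^-(y)+z$, equation~\eqref{eq:ode} reads
$\eps z'=\lambda^-z+O(z^2+\eps)$. So for large $C$ and small $\eps$, solutions
cannot leave the tube $|z|\le C\eps$. Thus
\begin{equation}\label{eq:gamma}
  \gamma=M^-+O(\eps),\qquad \gamma'=f(\gamma,y,\eps)/\eps=O(1).
\end{equation}
By~\eqref{eq:position}, $w(s,s)=\sigma-\gamma(s)$ has the stated sign and
$\log|w(s,s)|=O(1)$. The sign is preserved because solutions do not cross.

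For $s\le y\le1-\eta$ the solution $x(y,s)$ stays in the lower band. On this
compact set the quotient $f(x,y,0)/(x-M^-(y))$, extended by $\lambda^-$ on $M^-$,
is continuous and negative. By~\eqref{eq:h} and~\eqref{eq:gamma}, $h$ differs from
it by $O(\eps)$. Therefore
\begin{equation}\label{eq:decay}
  h\le-c<0,\qquad |w|\le\pi e^{-c(y-s)/\eps},\qquad
  h=\lambda^-(y)+O(\eps+|w|).
\end{equation}
Integrating~\eqref{eq:h}, we get $\eps\log|w|=A(y)-A(s)+O(\eps)$ on $[s,1-\eta]$.

\step{The jump, $|y-1|\le\eta$}
Since $|h|\le L$, the quantity $\eps\log|w|$ changes here by at most $2L\eta$.

\step{The rotation, $1+\eta\le y\le\pi$}\label{step:rotation}
Here $f\ge c>0$ for all $x$. Lemma~\ref{lem:identity}, applied to
equation~\eqref{eq:ode} itself, shows that along any trajectory a solution of the
equation in variations changes only by a factor between $1/C$ and $C$. By the mean
value theorem, the same is true of the distance $|w|$ between two solutions. So
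$\eps\log|w|$ changes here by $O(\eps)$.

\medskip
We have $0\le A\le L\eta$ on $[1-\eta,\pi]$. The three steps together show that
$\eps\log|w|$ differs from $A(y)-A(s)$ by at most $3L\eta+O(\eps)$. As $\eta$ is
arbitrary,
\begin{equation}\label{eq:C0}
  \eps\log|w(y,s)|=A(y)-A(s)+o(1)\qquad\text{uniformly for }s\le y\le\pi .
\end{equation}
At $y=\pi$ this is the required convergence in $C^0(K)$.

\subsection{\texorpdfstring{$C^1$}{C1}-approximation}
Let $v=\partial w/\partial s$, so that $\eps v'=F_w v$. We must show that
$\eps v/w=-\lambda^-(s)+o(1)$ at $y=\pi$. We use \eqref{eq:gamma} and
\eqref{eq:decay} with $\eta=1-b$, and put $y_1=s+\sqrt\eps$. By~\eqref{eq:decay}
on $[y_1,b]$ and by~\eqref{eq:C0} on $[b,\pi]$,
\begin{equation}\label{eq:tiny}
  |w|=O\bigl(e^{-c/\sqrt\eps}\bigr)\qquad\text{on }[y_1,\pi].
\end{equation}

\step{From $s$ to $y_1$}
Differentiating $x(s,s)=\sigma$ gives $\eps v=-f(\sigma,s,\eps)$ at $y=s$. At the
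same point $F=f(\sigma,s,\eps)+O(\eps)$ by~\eqref{eq:gamma}, and
$f(\sigma,s,\eps)$ is bounded away from zero. Hence $\eps v/F=-1+O(\eps)$ at $y=s$.

On $[s,y_1]$ we have $|F|\ge c|w|$ by~\eqref{eq:decay}. Since $\gamma'$ is bounded,
we also have
\[
  F_y=\bigl(f_y+\gamma'f_x\bigr)\Big|_{x=\gamma}^{x=\gamma+w}=O(|w|).
\]
So $F_y/F$ is bounded, and Lemma~\ref{lem:identity} gives
$\eps v/F=-1+O(\sqrt\eps)$ at $y_1$. Multiplying by $h=F/w$ and
using~\eqref{eq:decay} and~\eqref{eq:tiny}, we obtain
\[
  \eps v/w=-\lambda^-(s)+O(\sqrt\eps)\qquad\text{at }y=y_1 .
\]

\step{From $y_1$ to $\pi$}
By~\eqref{eq:h} and~\eqref{eq:tiny},
\[
  \frac{d}{dy}\log\Bigl|\frac vw\Bigr|=\frac{F_w-h}{\eps}
  =O\Bigl(\frac{|w|}{\eps}\Bigr)=o(1).
\]
Thus $v/w$ changes by a factor $1+o(1)$, and
\[
  \frac{\partial}{\partial s}\bigl(-\eps\log|w(\pi,s)|\bigr)
  =-\frac{\eps v}{w}\Big|_{y=\pi}=\lambda^-(s)+o(1)=A'(s)+o(1).
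\]
This proves Lemma~\ref{lem:approx}, and with it Theorem~\ref{thm:main}. \qed

\section{The non-canard cycle}\label{sec:extra}
Take $\eta>0$ with $12L\eta<B(1)-A(-1)$. In Section~\ref{ssec:notation} we are free
to choose $K\supset[-1+\eta,1-\eta]$.

\begin{proposition}
With this choice of $K$, under the assumptions of Proposition~\ref{prop:count} and
for small $\eps\in R$, the system has exactly $l+1$ closed trajectories. The
non-canard one is hyperbolic and repelling.
\end{proposition}
\begin{proof}
Consider a closed trajectory that misses $\Sigma_K^-\cup\Sigma_K^+$. In each pass
it stays, over $K$, in one band; call the pass lower or upper accordingly.

In a lower pass the trajectory lies between the solutions through $(-\pi,k_1)$ and
$(0,k_1)$. By Section~\ref{ssec:map}, during the next pass these two solutions
cross the two sides of the same lift of the upper band. Both therefore lie in that
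lift at $y=2\pi+k_1$, and so does our trajectory. Hence every lower pass is followed
by an upper one, and at least half of the passes are upper.

The decay estimate in~\eqref{eq:decay} holds for any initial point in the lower
band. So in a lower pass the trajectory tends to $M^-$ uniformly on compact subsets
of $\inter K$ as $\eps\to0$. By symmetry, in an upper pass it tends to $M^+$. Now
integrate $f_x\,dy$ over one pass. The zones $|y\pm1|\le\eta$ contribute at most
$4L\eta$ in absolute value. The zone $|y|\ge1+\eta$ contributes $O(\eps)$, as in
Step~\ref{step:rotation}. The integral thus equals $-A(-1)$ for a lower pass and
$B(1)$ for an upper pass, with an error of at most $6L\eta+o(1)$. By the choice of
$\eta$, the integral over the whole closed trajectory is positive. So this
trajectory is hyperbolic and repelling.

All closed trajectories are now known to be hyperbolic. Attracting and repelling
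periodic points alternate on $\Gamma$ and have a common period, so there are equally
many cycles of the two kinds. The increasing map $Q_\eps\colon K\to\inter K$ has one
more attracting fixed point than repelling ones. Hence there is exactly one
non-canard cycle.
\end{proof}

\end{document}
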